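\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\oL}{\overline\Lambda}
\def\d{\partial}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Flat F-manifolds, invariant metrics, and deformations of the product}
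\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arsie, Buryak, Lorenzoni and Rossi associated a flat F-manifold to every Riemannian F-manifold with Killing unit vector field. We replace the Killing assumption by a necessary and sufficient condition, and we determine, locally and for an arbitrary product, the image and the fibres of their construction. A flat F-manifold lies in the image exactly when its tangent algebras are Frobenius and a canonical first order deformation of its product is trivial. This always happens if the spectral cover is smooth. For regular F-manifolds it is equivalent to the vanishing of explicit traces, and for cyclic F-manifolds to the solvability of one linear equation on a plane curve.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An integrable diagonal system of hydrodynamic type $u^i_t=v^i(u)u^i_x$ always comes with metrics. Indeed, Tsarev's integrability conditions \cite{Ts} are the compatibility conditions of the system
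\begin{equation}\label{tsarev}
\d_j\ln\sqrt{g_{ii}}=\frac{\d_jv^i}{v^j-v^i},\qquad i\ne j,
\end{equation}
whose flat solutions define local Hamiltonian structures. The coordinate-free setting for these systems is an F-manifold $(M,\circ,e)$ with a compatible connection $\nabla$ \cite{HM99,LPR}. In this setting the product need not be semisimple, and the existence of metrics becomes a real question.

The passage from metrics to connections is due to Arsie, Buryak, Lorenzoni and Rossi. They proved that a Riemannian F-manifold with Killing unit vector field determines a flat F-manifold, first for semisimple products \cite{ABLR1} and then in general \cite[Theorem 1.8]{ABLR}. Recently Arsie and Lorenzoni \cite{AL} dropped the Killing assumption and obtained an F-manifold with compatible connection, which need not be flat.

Less is known in the opposite direction. Every semisimple flat F-manifold comes locally from a metric \cite{ABLR1}, but there are non-semisimple counterexamples already in dimension two \cite[Section 1.4]{ABLR}. The converse statements in \cite[Theorem 1.13]{ABLR} and \cite[Section 5]{AL} assume that the overdetermined system generalizing \eqref{tsarev} has a non-degenerate solution. For systems of Jordan block type, Vergallo and Ferapontov \cite{VF} found that linear degeneracy is necessary for a first order Hamiltonian structure. Lorenzoni, Perletti and van Gemst studied the system for the metric for a special class of non-diagonalisable systems \cite{LPG2}. In \cite{LPG1} they conjectured that all regular Lauricella bi-flat F-manifolds come from Riemannian F-manifolds with Killing unit, and checked this up to dimension four.

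The first part of the paper concerns arbitrary F-manifolds. In Section~\ref{s1} we compute how the connection depends on the metric and deduce the exact condition for it to be flat (Theorem~\ref{direct}). In Section~\ref{s2} we prove the main result, Theorem~\ref{main}: a flat F-manifold with Frobenius tangent algebras determines a class $\kappa$ of first order deformations of its own product, and it comes from a Riemannian F-manifold with Killing unit if and only if $\kappa=0$. A first consequence is that the converse theorem of \cite{ABLR1} extends from semisimple products to all products with smooth spectral cover.

In the second part we compute the obstruction. For a regular F-manifold with Euler vector field $E$ (Section~\ref{s3}) a metric exists if and only if
\[
\Tr(N\circ\nabla E)=0\qquad\text{for every nilpotent tangent vector $N$}.
\]
This covers non-flat connections as well, and it implies the conjecture just mentioned. For a holomorphic cyclic F-manifold (Section~\ref{s4}) the class $\kappa$ lies in the deformation space of a plane curve, and all its possible values occur. Two examples close the paper. The first shows that no criterion involving only jets of bounded order can replace $\kappa$. The second shows that weakening the Killing assumption produces new flat F-manifolds. All existence results are local. For non-cyclic products with singular spectral cover we reduce the number of variables in the problem, but we do not compute the space of obstructions.

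\section{Invariant metrics and compatible connections}\label{s1}

Manifolds are real smooth or complex, of dimension $n$, and $\mathbb K$ is the ground field. We consider commutative associative products $\circ$ on the tangent sheaf $\cT$, with unit $e$ and structure tensor $c$. We abbreviate $X\circ Y$ to $XY$, and we write $\d_X$ for the derivative of a function along $X$. If $S$ is a $(1,2)$ tensor, then $VS$ means $V\circ S(\cdot,\cdot)$.

\begin{definition}
The triple $(M,\circ,e)$ is an \emph{F-manifold} \cite{HM99} if the tensor
\[
H(X,Y,Z,W):=(\cL_{XY}c-X\cL_Yc-Y\cL_Xc)(Z,W)
\]
vanishes. A connection $\nabla$ is \emph{compatible} if it is torsionless and the tensor
\[
a(X,Y)Z:=(\nabla_Xc)(Y,Z)-(\nabla_Yc)(X,Z)
\]
vanishes. We call it \emph{admissible} if, in addition, $\nabla e=0$ and its curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ satisfies
\begin{equation}\label{3RC}
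R(Y,Z)(XW)+R(X,Y)(ZW)+R(Z,X)(YW)=0.
\end{equation}
A \emph{flat F-manifold} is an F-manifold with a flat admissible connection.
\end{definition}

\begin{definition}
A metric $g$, of any signature, is \emph{invariant} if $g(X,Y)=\theta(XY)$ for a one-form~$\theta$. An invariant metric is \emph{Killing} if $\cL_eg=0$. A \emph{Riemannian F-manifold} \cite{ABLR} is an F-manifold with an invariant metric whose Levi-Civita connection satisfies \eqref{3RC}.
\end{definition}

On an F-manifold $\cL_ec=0$. Invariant metrics exist near $p$ if and only if $T_pM$ is a Frobenius algebra. Every Frobenius form on $T_pM$ extends to a Killing metric: take $\theta$ constant in coordinates in which $e$ is constant. If $g$ is invariant, the other invariant metrics are $Vg:=g(V\circ\cdot,\cdot)$ with $V$ invertible.

A symmetric $(1,2)$ tensor $S$ is a \emph{cocycle} if $S(XY,Z)+ZS(X,Y)$ is totally symmetric, that is, if $c+\eps S$ is associative modulo $\eps^2$. For instance, $Vc$ is a cocycle. Adding a symmetric tensor $S$ to a torsionless connection changes $a(X,Y)Z$ by
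\begin{equation}\label{change}
S(X,YZ)+XS(Y,Z)-S(Y,XZ)-YS(X,Z).
\end{equation}
So, if $\nabla$ is compatible, then $\nabla+S$ is compatible exactly when $S$ is a cocycle. Finally, writing the Lie derivatives in terms of any torsionless connection gives
\begin{equation}\label{Hnabla}
\begin{split}
H(X,Y,Z,W)={}&(\nabla_{XY}c)(Z,W)-X(\nabla_Yc)(Z,W)-Y(\nabla_Xc)(Z,W)\\
&-(\nabla_{ZW}c)(X,Y)+Z(\nabla_Wc)(X,Y)+W(\nabla_Zc)(X,Y).
\end{split}
\end{equation}

\subsection{From invariant metrics to flat F-manifolds}

Let $g$ be an invariant metric on an F-manifold, with Levi-Civita connection $\tn$. Then $\cL_eg=\lambda g$ for the vector field $\lambda:=(\cL_e\theta)^\sharp$. Put
\[
\hn^g_XY:=\tn_XY-\tfrac12(\iota_{XY}d\theta)^\sharp,\qquad
\nabla^g:=\hn^g-\tfrac12\lambda c.
\]
Since $\tn\theta=\frac12d\theta+\frac12\cL_eg$, we have $\nabla^g_XY=\tn_XY-\tn_{XY}e$, and so $\nabla^ge=0$. We say that $\nabla^g$ is \emph{induced} by $g$. For a Killing metric, $\nabla^g=\hn^g$ is the connection of \cite[Theorem 1.8]{ABLR}.

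\begin{theorem}\label{direct}
Let $g$ be an invariant metric on an F-manifold.
\begin{itemize}
\item[1.] The connections $\hn^g$ and $\nabla^g$ are compatible. Moreover, $\nabla^g$ is admissible if and only if $g$ defines a Riemannian F-manifold.
\item[2.] For every invertible vector field $V$,
\begin{equation}\label{variation}
\hn^{Vg}=\hn^g+\tfrac12V^{-1}\cL_Vc,\qquad
\nabla^{Vg}=\nabla^g+\tfrac12V^{-1}\big(\cL_Vc-[e,V]c\big).
\end{equation}
\item[3.] The tuple $(M,\circ,\nabla^g,e)$ is a flat F-manifold if and only if $g$ defines a Riemannian F-manifold and
\begin{equation}\label{weakK}
\cL_\lambda c=[e,\lambda]c.
\end{equation}
\end{itemize}
\end{theorem}

The flatness theorem of \cite{ABLR} is the case $\lambda=0$ of Part 3. Part 1 is known \cite{ABLR,AL}; we include a short proof modelled on \cite[Theorem 2.15]{He}. Equation \eqref{weakK} is the equation for the eventual identities of David and Strachan \cite{DS}, without the requirement of invertibility.

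\begin{proof}
Part 1. The tensor $g((\tn_Xc)(Y,Z),W)$ is symmetric in $Y,Z,W$. Denote it by $A_X$, and define $A_Y,A_Z,A_W$ by permuting the four fields. From $\tn g=0$ we get $\theta((\tn_Vc)(X,Y))=-(\tn_V\theta)(XY)$. Applying $\theta$ to \eqref{Hnabla} therefore gives
\[
A_X+A_Y-A_Z-A_W=-d\theta(XY,ZW).
\]
Adding the same identity with $Y$ and $Z$ exchanged, we find that the tensor $a$ of $\tn$ satisfies
\[
g(a(X,W)Y,Z)=A_X-A_W=-\tfrac12d\theta(XY,ZW)-\tfrac12d\theta(XZ,YW).
\]
By \eqref{change}, passing to $\hn^g$ adds the opposite of the right-hand side. Hence $\hn^g$ is compatible, and so is $\nabla^g$.

Write $\tn_XY=\nabla^g_XY+P(XY)$ with $P=\tn e$. By compatibility, the two curvatures differ by $K_X(YZ)-K_Y(XZ)$, where $K_X(V)=(\nabla^g_XP)(V)+P(X\circ P(V))$. Such a term contributes zero to \eqref{3RC}.

Part 2. Subtracting $d\theta(XY,Z)$ from Koszul's formula, we obtain
\[
2\theta(Z\circ\hn^g_XY)=\d_X\theta(YZ)+\d_Y\theta(XZ)-\d_{XY}\theta(Z)+\theta([X,Y]Z)-\theta\big((\cL_Zc)(X,Y)\big).
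\]
Write this identity for the metric $Vg$, and subtract the identity for $g$ with $Z$ replaced by $VZ$. The first four terms on the right cancel, and since $H=0$ we are left with
\[
2\theta\big(VZ\circ(\hn^{Vg}_XY-\hn^g_XY)\big)=\theta\big((\cL_{VZ}c-V\cL_Zc)(X,Y)\big)=\theta\big(Z\circ(\cL_Vc)(X,Y)\big).
\]
This is the first formula. The second follows because $\lambda$ changes to $\lambda+V^{-1}[e,V]$.

Part 3. Let $\nabla$ be admissible and put $T:=\cL_e\nabla$. Since $\nabla_eY=[e,Y]$, we have $T(X,Y)=R(e,X)Y$. Since the flow of $e$ preserves $c$, the tensor $T$ is a cocycle. Setting $Y=e$ in \eqref{3RC} gives
\begin{equation}\label{RT}
R(X,Z)W=T(Z,XW)-T(X,ZW)=XT(Z,W)-ZT(X,W).
\end{equation}
Thus $\nabla$ is flat if and only if $T=0$. The flow of $e$ pulls $g$ back to $V_tg$, with $V_0=e$ and $\dot V_0=\lambda$, and it pulls $\nabla^g$ back to $\nabla^{V_tg}$. Differentiating \eqref{variation} gives $\cL_e\nabla^g=\frac12(\cL_\lambda c-[e,\lambda]c)$, and we conclude by Part 1.
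\end{proof}

\begin{remark}\label{log}
The condition $H=0$ says that $V\mapsto\cL_Vc$ is a derivation. By Cauchy's formula, $\cL_{F(V)}c=F'(V)\cL_Vc$ whenever $F$ is holomorphic near the spectrum of $V\circ$. Hence
\begin{equation}\label{expU}
\hn^{\exp(2U)g}=\hn^g+\cL_Uc,\qquad \nabla^{\exp(2U)g}=\nabla^g+\cL_Uc-[e,U]c.
\end{equation}
Locally, the connections of any metric $Vg$ are of this form. Indeed, take $U=\frac12F(V)$ with $F'(\zeta)=1/\zeta$, choosing $F$ to commute with complex conjugation if $\mathbb K=\mathbb R$.
\end{remark}

\section{Flat F-manifolds and deformations of the product}\label{s2}

\begin{definition}
For a cocycle $S$ on an F-manifold, let $H'(S)$ be the coefficient of $\eps$ in the tensor $H$ of the product $c+\eps S$. We call $S$ a \emph{first order deformation} if $H'(S)=0$. By naturality the tensors $\cL_Uc$ are first order deformations, called \emph{trivial}. We denote by $\Def_p$ the space of germs at $p$ of first order deformations modulo trivial ones.
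\end{definition}

\subsection{From flat F-manifolds to Killing metrics}

\begin{theorem}\label{main}
Let $(M,\circ,\nabla,e)$ be a flat F-manifold and let $p\in M$.
\begin{itemize}
\item[1.] For every invariant metric $g$ near $p$, the tensor $\nabla-\hn^g$ is a first order deformation. Its class $\kappa_p(\nabla)\in\Def_p$ does not depend on $g$.
\item[2.] Near $p$, the connection $\nabla$ is induced by a Riemannian F-manifold with Killing unit vector field if and only if $T_pM$ is a Frobenius algebra and $\kappa_p(\nabla)=0$.
\item[3.] If $g$ is one such metric, the others are the metrics $Vg$ with $V$ invertible and $\cL_Vc=0$.
\end{itemize}
\end{theorem}

The essential point is the equation $H'(\nabla-\hn^g)=0$. It is the integrability condition behind all the existence results below, and it follows from a curvature identity. For a two-form $r$ with values in endomorphisms, put
\begin{align*}
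\Lambda r(X,Y,Z,W):={}&r(XY,Z)W+r(X,ZW)Y-r(X,Z)(YW)\\
&-X\circ r(Y,Z)W-Z\circ r(X,W)Y,\\
\oL r(X,Y,Z,W):={}&\tfrac12\Lambda r(X,Y,Z,W)+\tfrac12\Lambda r(Y,X,W,Z).
\end{align*}

\begin{proposition}\label{key}
Let $\nabla$ be a compatible connection on an F-manifold, with curvature $R$, and let $g$ be an invariant metric. Then $H'(\nabla-\hn^g)=\oL R$.
\end{proposition}

\begin{proof}
\emph{Step 1.} For any commutative associative product and any torsionless connection we have $H=\Lambda a$ (compare \cite[Theorem 2.14]{He}). Indeed, each $\nabla_Vc$ is a cocycle, so that
\begin{align*}
(\nabla_Xc)(ZW,Y)-(\nabla_Xc)(Z,YW)-Z(\nabla_Xc)(Y,W)&=-Y(\nabla_Xc)(Z,W),\\
(\nabla_Zc)(X,YW)-(\nabla_Zc)(XY,W)+X(\nabla_Zc)(Y,W)&=W(\nabla_Zc)(X,Y).
\end{align*}
The left-hand sides are six of the ten terms of $\Lambda a$. The other four are the remaining terms of~\eqref{Hnabla}.

\emph{Step 2.} Let $\nabla^0$ and $\nabla^1=\nabla^0+S$ be compatible, with curvatures $R^0$ and $R^1$. The connection $\nabla'=\nabla^0+\frac12S$ is also compatible. In the curvatures of $\nabla'\pm\frac12S$ the quadratic terms agree, so
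\[
(R^1-R^0)(X,Y)Z=(\nabla'_XS)(Y,Z)-(\nabla'_YS)(X,Z).
\]
Thus the tensor $a$ of the connection $\nabla'$ and the product $c+\eps S$ is $\eps(R^1-R^0)$. Step 1, applied modulo $\eps^2$, gives $H'(S)=\Lambda(R^1-R^0)$. As $H'(S)$ is symmetric in $X,Y$ and in $Z,W$,
\begin{equation}\label{two}
H'(\nabla^1-\nabla^0)=\oL R^1-\oL R^0.
\end{equation}

\emph{Step 3.} It remains to show that $\oL R^g=0$, where $R^g$ is the curvature of $\hn^g$. By \eqref{two} and Remark~\ref{log}, the tensor $\oL R^g$ does not depend on $g$. The forms $\theta$ of local Killing metrics fill a non-empty open subset of each cotangent space. It is therefore enough to prove that $\theta(\oL R^g)=0$ when $g$ is Killing.

In this case $\hn^ge=0$. Put $\omega=\frac12d\theta$ and $\omega_X=\hn^g_X\omega$. By definition, $(\hn^g_Yg)(Z,W)=\omega(YZ,W)+\omega(YW,Z)$. Differentiating once more and using compatibility, we get
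\begin{align*}
\sigma(X,Y;Z,W):={}&g(R^g(X,Y)Z,W)+g(Z,R^g(X,Y)W)\\
={}&\omega_Y(XZ,W)+\omega_Y(XW,Z)-\omega_X(YZ,W)-\omega_X(YW,Z).
\end{align*}
Since $R^g(\cdot,\cdot)e=0$, the definition of $\oL$ gives
\begin{align*}
2\theta(\oL R^g)={}&\sigma(XY,Z;W,e)+\sigma(XY,W;Z,e)+\sigma(X,ZW;Y,e)+\sigma(Y,ZW;X,e)\\
&-\sigma(X,Z;YW,e)-\sigma(Y,W;XZ,e)-\sigma(Y,Z;X,W)-\sigma(X,W;Y,Z).
\end{align*}
The terms containing $\omega_X$ add up to $\omega_X(Z,YW)+\omega_X(YW,Z)=0$. Those containing $\omega_Z$ add up to $-\omega_Z(X,YW)-\omega_Z(YW,X)=0$. By symmetry the terms with $\omega_Y$ and $\omega_W$ cancel too. What remains is
\[
\theta(\oL R^g)=\omega_{ZW}(XY,e)-\omega_{XY}(ZW,e)=d\beta(ZW,XY),\qquad\beta:=\omega(\cdot,e).
\]
Finally, $\cL_e\theta=0$ gives $\beta=\frac12d(\theta(e))$, so $d\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part 1 follows from Proposition~\ref{key} and Remark~\ref{log}. If $\nabla$ is induced by a Killing metric $g$, then $\nabla=\hn^g$ and $\kappa_p(\nabla)=0$. Conversely, suppose that $\nabla-\hn^{g_0}=\cL_Uc$ for an invariant metric $g_0$, and put $g=\exp(2U)g_0$. Then $\nabla=\hn^g$ by \eqref{expU}. We have $\frac12\lambda=\hn^g_ee=0$, so $g$ is Killing, and it defines a Riemannian F-manifold by Theorem~\ref{direct}. Part 3 follows in the same way from \eqref{variation}.
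\end{proof}

\subsection{The equation for the metric on the spectral cover}

Let $\cP=\operatorname{Sym}\cT$ be the sheaf of fibrewise polynomial functions on $T^*M$, and let $\xi_X$ be the linear function defined by $X$. The Poisson bracket satisfies $\{\xi_X,\xi_Y\}=\xi_{[X,Y]}$. Let $I$ be the kernel of the algebra morphism $\ev\colon\cP\to\cT$, $\xi_X\mapsto X$. It is generated by $\xi_e-1$ and the functions $f_{X,Y}:=\xi_X\xi_Y-\xi_{XY}$. Since $\xi_e-1\equiv f_{e,e}$ modulo $I^2$, the $f_{X,Y}$ generate $I/I^2$. The Leibniz rule gives
\begin{equation}\label{poisson}
\ev\{f_{X,Y},\xi_U\}=(\cL_Uc)(X,Y),\qquad \ev\{f_{X,Y},f_{Z,W}\}=H(X,Y,Z,W),
\end{equation}
where we used that \eqref{Hnabla} changes sign when the pairs $(X,Y)$ and $(Z,W)$ are exchanged. Thus $H=0$ is equivalent to $\{I,I\}\subset I$, as observed in \cite{HMT}.

On an F-manifold each $f\in I$ therefore defines a derivation $D_f$ of $(\cT,\circ)$ by $D_f(\ev u):=\ev\{f,u\}$. We have $[D_f,D_h]=D_{\{f,h\}}$ and, in coordinates,
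\begin{equation}\label{Df}
D_fU=\sum_i\ev\Big(\frac{\d f}{\d\xi_i}\Big)\circ\d_iU-\sum_iU^i\ev(\d_if),
\end{equation}
where $U$ is differentiated componentwise. For a $\cP$-linear map $\varphi\colon I\to\cT$ put
\[
d\varphi(f,h):=D_f\varphi(h)-D_h\varphi(f)-\varphi(\{f,h\}).
\]
This expression is $\cP$-bilinear, and it vanishes if $\varphi(f)=D_fU$. It is the differential of the Lagrangian de Rham complex of Sevenheck and van Straten \cite{SvS}.

Given a cocycle $S$, let $\ev_\eps$ be the morphism attached to the product $c+\eps S$, whose unit is $e-\eps S(e,e)$. For $f\in I$ write $\ev_\eps f=\eps\varphi_S(f)$. Then $\varphi_S$ is $\cP$-linear and $\varphi_S(f_{X,Y})=S(X,Y)$. The second formula of \eqref{poisson} for the deformed product, with generators $f_{X,Y}-\eps\xi_{S(X,Y)}$, reads
\begin{equation}\label{dphi}
d\varphi_S(f_{X,Y},f_{Z,W})=-H'(S)(X,Y,Z,W).
\end{equation}
In particular $d\varphi_c=0$, because a constant multiple of $c$ again defines an F-manifold. The map $\varphi_c$ is onto, since $\varphi_c(f_{e,e})=e$. We denote its kernel by $I^0$.

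\begin{proposition}\label{system}
Let $\nabla$ be admissible, let $g$ be a Killing metric, and put $\varphi=\varphi_S$ with $S=\nabla-\nabla^g$. For $J=I^0$ or $J=I$ consider the system
\begin{equation}\label{sys}
D_fU=\varphi(f),\qquad f\in J.
\end{equation}
\begin{itemize}
\item[1.] For $J=I^0$ it says that $\exp(2U)g$ induces $\nabla$. For $J=I$ it says, in addition, that this metric is Killing.
\item[2.] The form $d\varphi$ vanishes on $I^0\times I^0$. If $\nabla$ is flat, then $d\varphi=0$.
\end{itemize}
\end{proposition}

\begin{proof}
For $J=I$ the system means $\cL_Uc=S$. For $J=I^0$ it means $\cL_Uc-S=Wc$ for some $W$, and evaluating at $(e,e)$ gives $W=[e,U]$. Part 1 now follows from \eqref{expU}. Next, \eqref{RT} and the cocycle property of $T=\cL_e\nabla$ give
\begin{align*}
\Lambda R(X,Y,Z,W)&=X\big(T(ZW,Y)-T(Z,YW)\big)+Z\big(T(X,YW)-T(XY,W)\big)\\
&=ZW\,T(X,Y)-XY\,T(Z,W).
\end{align*}
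By Proposition~\ref{key} and \eqref{dphi} we get $d\varphi(f,h)=\varphi_c(f)\varphi_T(h)-\varphi_c(h)\varphi_T(f)$, which proves Part 2.
\end{proof}

\subsection{The case of a smooth spectral cover}

Let $M$ be complex. The \emph{spectral cover} is the complex subspace $L\subset T^*M$ defined by $I$. It is finite and flat over $M$, and the direct image of $\cO_L$ is $\cT$. It is smooth over semisimple points. It is also smooth over the whole base of a semiuniversal unfolding of an isolated hypersurface singularity, including the caustic \cite[Chapter 5]{He}.

\begin{theorem}\label{smooth}
Suppose that $L$ is smooth at its points over $p$, and let $r$ be their number. Then $\Def_p=0$, and near $p$ every admissible connection is induced by a Riemannian F-manifold. Every flat one is induced by a Killing metric, and these metrics depend on $r$ non-zero constants.
\end{theorem}

\begin{proof}
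The algebra $T_pM$ is cut out of $L$ by $n$ equations. So it is a product of complete intersections, hence Frobenius. The $n$-dimensional manifold $L$ is coisotropic, hence Lagrangian, and $f\mapsto D_f$ identifies $I/I^2$ with its tangent sheaf. Each $\varphi_S$ is thus a one-form on $L$, and $d$ is the exterior derivative. The Poincar\'e lemma gives $\Def_p=0$, and $\cL_Vc=0$ means that $V$ is locally constant on $L$. Theorem~\ref{main} now settles the flat case.

In general, $\varphi_c$ is a closed one-form without zeros, and by Proposition~\ref{system} the form $\varphi$ is closed on the leaves of its kernel. The Poincar\'e lemma with a parameter solves \eqref{sys} for $J=I^0$.
\end{proof}

\section{Regular F-manifolds}\label{s3}

A tangent vector is \emph{cyclic} if it generates the tangent algebra. An F-manifold is \emph{regular} if it has a cyclic vector field $E$ with $\cL_Ec=c$. David and Hertling \cite{DH} proved that in the complex case there are then local coordinates $u^{i(\alpha)}$, with $1\le\alpha\le r$ and $1\le i\le m_\alpha$, such that
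\[
\d_{i(\alpha)}\circ\d_{j(\beta)}=\delta_{\alpha\beta}\,\d_{(i+j-1)(\alpha)},\qquad E=\sum u^{i(\alpha)}\d_{i(\alpha)},
\]
where $\d_{k(\alpha)}=0$ for $k>m_\alpha$, and $u^{2(\alpha)}\ne0$ whenever $m_\alpha\ge2$. In the real case we include the existence of these coordinates in the definition.

\subsection{From admissible connections to invariant metrics}

\begin{theorem}\label{regular}
An admissible connection $\nabla$ on a regular F-manifold is locally induced by a Riemannian F-manifold if and only if
\begin{equation}\label{trace}
\Tr\big(Z\mapsto N\circ\nabla_ZE\big)=0\qquad\text{for every nilpotent tangent vector $N$}.
\end{equation}
The metrics then depend on $r$ functions of one variable and $n-r$ functions of two variables. If $\nabla$ is flat and \eqref{trace} holds, the metric can be chosen Killing, and the Killing metrics depend on $r$ constants and $n-r$ functions of one variable.
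\end{theorem}

We start with some linear algebra. For an endomorphism $B$ put $\delta B(X,Y):=XB(Y)+YB(X)-B(XY)$.

\begin{lemma}\label{linalg}
Let $A$ be a finite-dimensional unital algebra generated by one element $X$.
\begin{itemize}
\item[1.] The map $S\mapsto S_X:=S(X,\cdot)$ is a linear bijection from the cocycles with $S(e,\cdot)=0$ to the endomorphisms annihilating $e$.
\item[2.] Such a cocycle is of the form $\delta B$ if and only if $\Tr(N\circ S_X)=0$ for all nilpotent $N\in A$.
\end{itemize}
\end{lemma}

\begin{proof}
If $S_X=0$, the cocycle property gives $S(XY,Z)=XS(Y,Z)$, so $S(X^k,\cdot)=0$ for all $k$. Given $K$ with $Ke=0$, evaluation at $e$ identifies the algebra generated by the operator $(X\circ)+\eps K$ with $A[\eps]/(\eps^2)$. The resulting product has the form $c+\eps S$, with unit $e$ and $S_X=K$. This proves Part 1.

We have $(\delta B)_X=(B(X)\circ)+[X\circ,B]$, so the traces vanish for $S=\delta B$. Conversely, suppose that they vanish. The kernel of the trace form of $A$ is the nilradical, so there is $b\in A$ such that $S_X-(b\circ)$ is trace-orthogonal to all multiplication operators. These operators form the centralizer of $X\circ$. Hence $S_X-(b\circ)=[X\circ,B]$ for some $B$. After subtracting a multiplication operator from $B$ we may assume $B(e)=0$. Evaluating at $e$ then gives $B(X)=b$, and $S=\delta B$ by Part 1.
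\end{proof}

\begin{proof}[Proof of Theorem~\ref{regular}]
The coordinates identify vector fields with functions taking values in a fixed algebra $A=\bigoplus A_\alpha$. A constant invariant metric $g$ is Killing and induces the trivial connection. So $S=\nabla-\nabla^g$ is the tensor $\Gamma$ of Christoffel symbols, and $\Gamma_E=\nabla E-\mathrm{Id}$. By Lemma~\ref{linalg}, condition \eqref{trace} says that $\Gamma=\delta B$ at each point. It is necessary by Remark~\ref{log}, since $\cL_Uc=\delta(dU)$ and $Wc=\delta(W\circ)$.

Suppose that it holds. As $\delta$ is a constant linear map, $B$ can be chosen smooth (or holomorphic). We regard $B$ as an $A$-valued one-form and solve \eqref{sys}, with $J=I^0$ or, if $\nabla$ is flat, with $J=I$.

It suffices to consider $f\in J$ with constant coefficients. These functions Poisson commute, and by \eqref{Df} each $D_f$ is a combination of partial derivatives with constant coefficients in $A$. Extending $B$ linearly over $A$, we have $\varphi(f)=B(D_f)$, as one checks on the $f_{X,Y}$. By the conormal sequence, the operators $D_f$ with $f\in I$ form the kernel of the map $A\otimes A\to\Omega^1_A$, $x\otimes y\mapsto x\,dy$. Those with $f\in I^0$ are the ones also annihilated by $x\otimes y\mapsto xy$.

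The system splits according to the components of $U$ in the $A_\alpha$. Fix $\alpha$ and omit it from the indices, so that $A_\alpha=\mathbb K[\tau]/(\tau^m)$, the vector $\d_k$ is $\tau^{k-1}$, and $\Omega^1_{A_\alpha}=A_\alpha d\tau/(\tau^{m-1}d\tau)$. For $J=I$ the relevant operators are generated over $A_\alpha$ by the partial derivatives in the variables of the other blocks and by
\[
\d_1,\qquad \d_k-(k-1)\tau^{k-2}\d_2\quad(3\le k\le m),\qquad\tau^{m-1}\d_2 .
\]
For $J=I^0$ one drops $\d_1$ and adds $(k-2)\tau^{k-1}\d_1$ to the operator with index $k$. If $m=1$, everything involving $u^2$ is to be omitted, here and below.

Call $u^2$ a free variable, and for $J=I^0$ call $u^1$ free as well. Apart from $\tau^{m-1}\d_2$, there is one generator $D_a=\d_a-\nu_a$ for each non-free variable $u^a$. Here $\nu_a$ differentiates only in the free variables and has constant coefficients divisible by $\tau$. The series $\Phi:=\exp(\sum_au^a\nu_a)$ is thus a finite sum, with $D_a\Phi=\Phi\d_a$ and $\Phi\equiv1$ modulo $\tau$.

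Let $b_a$ and $b$ be the $A_\alpha$-components of $B(D_a)$ and $B(\d_2)$. The system reads
\[
D_aU=b_a,\qquad\tau^{m-1}(\d_2U-b)=0,
\]
and Proposition~\ref{system} gives
\[
D_ab_{a'}=D_{a'}b_a,\qquad\tau^{m-1}(D_ab-\d_2b_a)=0.
\]
By the first identity and the Poincar\'e lemma, applied to $\sum_a\Phi^{-1}(b_a)du^a$, the equations $D_aU=b_a$ have a solution $U_1$. Their general solution is $U_1+\Phi(F)$, where $F$ is an $A_\alpha$-valued function of the free variables. By the second identity, the reduction $b^0$ of $b-\d_2U_1$ modulo $\tau$ depends only on the free variables. The last equation becomes $\d_2F^0=b^0$, where $F^0$ is the reduction of $F$, and it is solved by one integration. The other $m-1$ components of $F$ are arbitrary, which gives the count of parameters.
\end{proof}

The count agrees with the metrics computed in dimensions two and three in \cite[Sections 1.4 and 1.5]{ABLR}.

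\subsection{The homogeneous case}

By \cite[Theorem 2.5]{ABLR}, if a Riemannian F-manifold with Killing unit satisfies $\cL_Eg=Dg$ for a constant $D$, then $\nabla\nabla E=0$. For regular products we can give the exact converse.

\begin{theorem}
Consider a regular flat F-manifold with $\nabla\nabla E=0$ and a constant $D$. It is locally induced by a Killing metric with $\cL_Eg=Dg$ if and only if
\[
\Tr(X\circ\nabla E)=\tfrac D2\Tr(X\circ)\qquad\text{for all $X$}.
\]
\end{theorem}

\begin{proof}
Let $g$ be a Killing metric inducing $\nabla$, and write $\cL_Eg=Wg$ for a vector field $W$. The self-adjoint part of $\tn E$ is $\frac12W\circ$. The operator $\nabla E-\tn E$ is a skew-adjoint operator composed with $E\circ$. Since multiplication operators are self-adjoint,
\begin{equation}\label{trW}
\Tr(X\circ\nabla E)=\tfrac12\Tr(XW\circ).
\end{equation}
This proves necessity.

Conversely, the condition implies \eqref{trace}, so such a metric $g$ exists. The flow of $E$ preserves $\nabla$ and rescales $c$ by constants, and the formula for $\hn^g$ is unchanged by this rescaling. Hence \eqref{variation} gives $\cL_Wc=2\cL_E\nabla=0$. By the proof of Theorem~\ref{regular}, on each block $W=\Phi(G(u^2))$ with $G$ constant modulo $\tau$. By \eqref{trW}, this constant is $D$. If $m=1$, then $W=D$ on the block, and we put $U=0$ there. Otherwise we choose $F(u^2)\equiv0$ modulo $\tau$ with $u^2F'=D-G$, and put $U=\Phi(F)$. Then $\cL_Uc=0$, so $\exp(U)g$ is again a Killing metric inducing $\nabla$. For this metric $W$ is replaced by $W+\d_EU$, which equals $De$ because $\d_E$ commutes with $\Phi$.
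\end{proof}

\subsection{Systems of hydrodynamic type and Lauricella bi-flat F-manifolds}

Let $X$ be a cyclic vector field on a regular F-manifold. There is a unique torsionless connection with $\nabla e=0$ and $d_\nabla(X\circ)=0$, and it is compatible. The system $u_t=X\circ u_x$ is called \emph{integrable} if this connection is admissible (see \cite{LPG1,AL}). The analogue of \eqref{tsarev} is the Dubrovin--Novikov system
\begin{equation}\label{DN}
g(XY,Z)=g(Y,XZ),\qquad d_{\tn}(X\circ)=0.
\end{equation}

\begin{corollary}
For an integrable system $u_t=X\circ u_x$ as above, equations \eqref{DN} locally have a non-degenerate solution if and only if
\begin{equation}\label{div}
\sum_{j=1}^{m_\alpha-k}\frac{\d X^{j(\alpha)}}{\d u^{(j+k)(\alpha)}}=0,\qquad1\le\alpha\le r,\quad1\le k<m_\alpha.
\end{equation}
If moreover $\nabla$ is flat, there is a Killing solution.
\end{corollary}

\begin{proof}
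Since $X$ is cyclic, the first equation in \eqref{DN} says that $g$ is invariant. Then $d_{\tn}(X\circ)=d_{\nabla^g}(X\circ)$, so the second says that $\nabla^g=\nabla$. Evaluating $d_\nabla(X\circ)=0$ on $(Y,e)$ gives $\nabla_YX=Y\circ\nabla_eX$. Hence $\Gamma_X+dX$ is a multiplication operator, where $dX$ is the Jacobian matrix of $X$. By Lemma~\ref{linalg}, applied to the two generators $E$ and $X$, condition \eqref{trace} is equivalent to $\Tr(N\circ dX)=0$ for all nilpotent $N$. For $N=\d_{(k+1)(\alpha)}$ this is \eqref{div}.
\end{proof}

The equations with $k=m_\alpha-1$ are the linear degeneracy conditions of \cite{VF}. For $X=E-a_0e$, condition \eqref{div} says that the function $a_0$ depends only on the variables $u^{1(\alpha)}$. If $a_0$ is linear in these variables, then $\nabla$ is flat and defines the Lauricella bi-flat F-manifold of \cite{LP}. Therefore \emph{every regular Lauricella bi-flat F-manifold locally comes from a Riemannian F-manifold with Killing unit vector field}, as conjectured in \cite{LPG1}.

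\section{Cyclic F-manifolds}\label{s4}

In this section all data are holomorphic germs at $p$. The isomorphism type of the tangent algebra may vary from point to point.

\subsection{Restriction to a generating submanifold}

Consider an arbitrary F-manifold with coordinates $(y^1,\dots,y^l,q^1,\dots,q^{n-l})$ centred at $p$, such that the vectors $\d/\d y^i$ generate the algebra $T_pM$. Put
\[
M_k:=\{q^{k+1}=\dots=q^{n-l}=0\},\qquad I_k:=I\cap\cO_{M,p}[\xi_y,\xi_{q^1},\dots,\xi_{q^k}],
\]
where $\xi_y=(\xi_{y^1},\dots,\xi_{y^l})$. By \eqref{Df}, for $f\in I_k$ the operator $D_f$ acts on sections of $TM|_{M_k}$. The next statement is close to the propagation lemma of \cite{SvS}, but it allows non-reduced spectral covers.

\begin{proposition}\label{restrict}
Let $d\varphi=0$. A section $U$ of $TM|_{M_0}$ satisfying $D_fU=\varphi(f)$ for all $f\in I_0$ extends uniquely to a vector field satisfying these equations for all $f\in I$.
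\end{proposition}

\begin{proof}
By Nakayama's lemma there are elements $f_k=\xi_{q^k}-h_k\in I$ with $h_k\in\cO_{M,p}[\xi_y]$. The ideal $I_k$ is generated by $I_{k-1}$ and $f_k$, and $\{f_k,I_{k-1}\}\subset I_{k-1}$. Put $\Theta(f)=D_fU-\varphi(f)$, and suppose that $U$ is defined on $M_{k-1}$ with $\Theta(I_{k-1})=0$. The equation $\Theta(f_k)=0$ has Cauchy--Kovalevskaya form with respect to $q^k$, so it extends $U$ uniquely to $M_k$. Since $d\Theta=0$, on $M_k$ we have
\[
D_{f_k}\Theta(f)=\Theta(\{f_k,f\}),\qquad f\in I_{k-1}.
\]
As $f$ runs over a finite set of generators of $I_{k-1}$, this is a linear homogeneous Cauchy--Kovalevskaya system with zero initial data. Hence $\Theta(I_k)=0$ on $M_k$, and we conclude by induction.
\end{proof}

\subsection{From flat F-manifolds to deformations of a plane curve}

Following \cite{AL}, an F-manifold is called \emph{cyclic} if it has a cyclic vector field. Its tangent algebras are then Frobenius. Let $n\ge2$, and choose coordinates $(y,q^1,\dots,q^{n-1})$ such that $e=\d/\d q^1$ and $Y=\d/\d y$ is cyclic. Write $\xi=\xi_Y$ and $\chi=\det(\xi-Y\circ)$. Restricting to $q=0$, we define the \emph{spectral curve} $C=\{\chi(y,\xi)=0\}$ and
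\[
\cO_C:=\mathbb C\{y\}[\xi]/(\chi),\qquad Q:=\cO_C\big/\{\chi_\xi u_y-\chi_yu_\xi:\ u\in\cO_C\}.
\]
If $C$ is reduced, then $\dim Q$ is the sum of the Milnor numbers of $C$ at its points over $y=0$ \cite[Section 5]{SvS}.

\begin{theorem}\label{cyclic}
Consider a germ of cyclic F-manifold.
\begin{itemize}
\item[1.] The map $S\mapsto\Tr\big(\adj(\xi-Y\circ)\,S_Y\big)\big|_{q=0}$ induces an isomorphism $\Def_p\cong Q$.
\item[2.] Every element of $\Def_p$ equals $\kappa_p(\nabla)$ for some flat admissible connection $\nabla$.
\item[3.] All flat admissible connections are induced by Killing metrics if and only if the spectral cover is smooth over $p$.
\end{itemize}
\end{theorem}

We need a supply of flat connections. The lemma below is an unfolding argument in the spirit of \cite{HM04}; iterated Cauchy problems are also used in \cite{AL} to construct symmetries. Fix a Killing metric $g$. By Lemma~\ref{linalg}, the compatible connections $\nabla=\nabla^g+S$ with $\nabla e=0$ correspond to the fields of endomorphisms $K=S_Y$ with $Ke=0$.

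\begin{lemma}\label{unfold}
Every such $K$ given on $M_0$ extends to $M$ in such a way that $\nabla$ is flat.
\end{lemma}

\begin{proof}
We use the index $y$ for $Y$ and the indices $a,k$ for the variables $q$, and we write $R_{ij}=R(\d_i,\d_j)$. For any $K$ we have $R_{ij}e=0$. Applying $d_\nabla$ to the compatibility condition gives
\begin{equation}\label{alg}
[R_{ka},Y\circ]+[R_{ay},\d_k\circ]+[R_{yk},\d_a\circ]=0.
\end{equation}
An endomorphism commuting with $Y\circ$ and annihilating $e$ is zero. So, when $R_{yk}=0$, equation \eqref{alg} expresses $R_{ka}$ as a linear function of $R_{ay}$ with holomorphic coefficients.

Suppose that $K$ is defined on $M_{k-1}$, with $R_{ay}=0$ there for all $a<k$. The equation $R_{ky}=0$ expresses $\d_kK$ through $K$ and $\d_yK$. It is an equation in the space of matrices annihilating the constant vector $e$, so the Cauchy--Kovalevskaya theorem extends $K$ to $M_k$. On $M_k$ the second Bianchi identity reads $\nabla_kR_{ay}=-\nabla_yR_{ka}$. This is a linear homogeneous Cauchy--Kovalevskaya system for $R_{ay}$ with zero initial data, so $R_{ay}=0$. By induction all $R_{ay}$ vanish on $M$, and then $R=0$ by \eqref{alg}.
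\end{proof}

\begin{proof}[Proof of Theorem~\ref{cyclic}]
The ideal $I_0$ is generated by $\chi$. The sections of $TM|_{M_0}$ form the algebra $\cO_C$, on which $D_\chi u=\chi_\xi u_y-\chi_yu_\xi$. The Cayley--Hamilton theorem for $(Y\circ)+\eps S_Y$ gives
\[
\varphi_S(\chi)=\ev\Tr\big(\adj(\xi-Y\circ)\,S_Y\big).
\]
So the map $\Def_p\to Q$ is well defined, and it is injective by Proposition~\ref{restrict}.

Given $s\in\cO_C$, define $K$ on $M_0$ by $K(Y^j)=0$ for $0\le j\le n-2$ and $K(Y^{n-1})=s$. Then $\ev_\eps\xi^j=Y^j$ for $j<n$ and $\ev_\eps\xi^n=Y^n+\eps s$, so that $\varphi_S(\chi)=s$ on $M_0$. Lemma~\ref{unfold} provides a flat connection whose class maps to that of $s$. This proves Parts 1 and 2.

By Theorem~\ref{main}, the first property in Part 3 is now equivalent to $Q=0$. It holds if $L$ is smooth, by Theorem~\ref{smooth}. The space $L$ is defined by $\chi=0$ and the equations $\xi_{q^k}=h_k$. So, if $L$ is singular over $p$, then $\chi=\chi_y=\chi_\xi=0$ at a point of $C$ with $y=0$. Evaluation at this point is a non-zero linear form on $Q$.
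\end{proof}

\subsection{An example in dimension $2$: obstructions of arbitrarily high order}

Let $e=\d_x$ and
\[
\d_y\circ\d_y=h(y)\d_x,\qquad\nabla_{\d_y}\d_y=s(y)\d_x+t(y)\d_y,
\]
with all other Christoffel symbols equal to zero. This is a flat F-manifold for any $h,s,t$. The metric with $\theta=dy$ induces the trivial connection. We have $\chi=\xi^2-h$, $\varphi(\chi)=s+t\xi$ and
\[
D_\chi(v+w\xi)=2hw'+h'w+2v'\xi .
\]
So a Killing metric exists if and only if the equation $2hw'+h'w=s$ has a holomorphic solution. For $h=0$ the condition is $s=0$, as found in \cite[Section 1.4]{ABLR} for a two-parameter family.

Now take $h=y^k$, $s=y^{k-2}$ and $t=0$, with $k\ge3$. There is no Killing metric near $y=0$, since $2hw'+h'w$ is divisible by $y^{k-1}$. There is one near every other point. Along $y=0$ the structure agrees to order $k-3$ with the one with $s=0$, which does have a Killing metric. Hence no condition on jets of bounded order at each point can replace the condition $\kappa_p=0$ in Theorem~\ref{main}.

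\subsection{An example in dimension $3$: beyond Killing metrics}

Let $\chi_0(y,\xi)$ be the cubic Weierstrass polynomial of the curve $y=t^3$, $\xi=t^7+t^8$. On the cotangent bundle of the space with coordinates $(x,y,z)$, the functions
\[
\xi_x-1,\qquad\xi_z-\xi_y^2,\qquad\chi_0(y+2z\xi_y,\xi_y)
\]
Poisson commute. By Weierstrass division, the local ring that they define at the point $x=y=z=\xi_y=0$ is free over $\mathbb C\{x,y,z\}$ with basis $\xi_x,\xi_y,\xi_z$. By \eqref{poisson} we obtain a cyclic F-manifold with spectral curve $\chi_0=0$.

We have $\varphi_c(\chi)=\xi\chi_\xi$. So the deformation $c$ is trivial only if $\xi\,dy=du$ on the curve for some $u\in\cO_C=\mathbb C\{t^3,t^7+t^8\}$. Up to a constant, $u=\frac3{10}t^{10}+\frac3{11}t^{11}$, and then $u-\frac3{10}y\xi$ has order $11$ in $t$. This is impossible, because the orders of the elements of $\cO_C$ form the semigroup generated by $3$ and $7$.

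By Theorem~\ref{cyclic} there is a flat admissible connection $\nabla$ with $\kappa_p(\nabla)=[c]\ne0$. By \eqref{expU} we can write $\nabla=\hn^g+c$ for an invariant metric $g$. The condition $\nabla e=0$ gives $\lambda=-2e$, and so $\nabla=\nabla^g$. This flat F-manifold is produced by Theorem~\ref{direct} from a Riemannian F-manifold with $\cL_eg=-2g$, but it does not come from any Riemannian F-manifold with Killing unit vector field.

\end{document}
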